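\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lin}{\mathrm{LIN}}
\newcommand{\lev}{\mathrm{LEV}}
\newcommand{\cor}{\mathrm{COR}}
\newcommand{\bvcg}{\mathrm{bVCG}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\cn}[1]{\|#1\|_{\circ}}

\begin{document}
\title{Truth in Time: Strong Truthfulness and Multi-Parameter Bandit Mechanisms with Optimal Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\begin{minipage}{\textwidth}\scriptsize
``For rightly is truth called the daughter of time, not of authority.''
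\par
--- Francis Bacon, in \emph{Novum Organum}, Book 1, 1620 AD.
\end{minipage}

\begin{abstract}
We give a mechanism for pay-per-click auctions with several ads per advertiser and unknown click probabilities that is exactly truthful in expectation and has the optimal regret, $O(\sqrt{kT})$ for $k$ ads and $T$ rounds. This settles a problem left open by Babaioff, Kleinberg and Slivkins in 2013. The construction uses strongly truthful mechanisms, and extends to arbitrary bounded valuations over random outcomes.
\end{abstract}

\section{Introduction}

\subsection{Auctions That Learn}

A search engine has one slot, $k$ ads, and $T$ visitors. Ad $j$ is clicked with a probability $\mu_j$ that the search engine does not know. A click on it is worth $v_j$, which only its owner knows. The search engine would like to show the ad that maximizes $v_j\mu_j$, so it must learn one factor by experiment and the other by asking. The expected welfare that it loses along the way is its \emph{regret}. Even if all advertisers are saints, the worst-case regret is $\Omega(\sqrt{kT})$ for $T\ge k\ge2$ \cite{ACFS}.

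When every advertiser owns a single ad, much is known. Babaioff, Sharma and Slivkins \cite{BSS} and Devanur and Kakade \cite{DK} introduced the model. They proved lower bounds of order $T^{2/3}$, for welfare and revenue respectively, against deterministic mechanisms that are truthful for every realization of the clicks. Babaioff, Kleinberg and Slivkins \cite{BKS15} used randomization to obtain $\tilde O(\sqrt{kT})$. Later work with scalar bids deals with several slots \cite{Gatti} and with contextual procurement \cite{CFZ}. In other models of learning a VCG mechanism there are guarantees of asymptotic or approximate truthfulness \cite{Kandasamy,Leon}.

Now suppose that an advertiser sells both boots and sandals, and has an ad for each.

With one ad, the allocation must satisfy an inequality: a higher bid cannot bring fewer clicks. With two, it must be cyclically monotone \cite{Rochet}, and this entails an \emph{identity}. The effect of the boot bid on sandal clicks has to equal the effect of the sandal bid on boot clicks. The identity must hold whatever the click probabilities are, and it counts the clicks received while these probabilities are being learned.

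This is the multi-parameter bandit problem of Babaioff, Kleinberg and Slivkins \cite{BKS13}. They showed that a mechanism that is truthful for every realization of the clicks must essentially ignore the bids, and so turned to truthfulness in expectation over the clicks. There they showed that a natural family of maximal-in-distributional-range rules does no better than showing a random ad. Their positive result is a mechanism that beats the random ad when the ads differ enough in value per impression. In their words, {\sl ``While this is clearly just a small step, it proves to be rather challenging.''} To our knowledge, it has remained open whether any truthful mechanism has regret $o(T)$.

\subsection{Multi-Parameter Bandit Mechanisms}

We show that truthfulness costs only a constant factor in worst-case regret. Our mechanism, $\bvcg$, has the following properties (Theorem \ref{thm:main} and Corollary \ref{cor:vcg}).
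\begin{enumerate}
\item It is exactly truthful in expectation, for all click probabilities and any number of ads per advertiser.
\item Its regret is $O(\sqrt{kT})$, with no logarithmic factor. On every fixed instance its regret is $O(\log T)$.
\item Each advertiser's expected utility is within $O(\sqrt{kT}\log T)$ of what VCG would give her if the click probabilities were known.
\item It runs in polynomial time and shows an ad to every visitor.
\end{enumerate}

\subsection{Strongly Truthful Mechanisms}

Our starting point is an idea of Fiat, Karlin, Koutsoupias and Vidali \cite{FKKV}. They call a mechanism \emph{strongly truthful} if the cost of a lie grows with the square of its size, and show that this amounts to strong convexity of the utility function. Their basic example is the \emph{linear mechanism}, whose allocation probability is an affine function of the bid. Running it with small probability gives VCG a reserve of curvature, which keeps slightly spiteful bidders close to the truth. A related mixture was used by Nissim, Smorodinsky and Tennenholtz \cite{NST}.

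We spend the reserve on the distortion caused by learning. Spite gains a bidder an amount linear in her lie, so small lies survive in \cite{FKKV}. We remove the first-order part of our distortion, and the quadratic penalty then defeats every lie. There are three steps.
\begin{itemize}
\item We feed every observed reward to a family of linear mechanisms, indexed by a common \emph{level}. A change in an ad's mean reward is then equivalent to a change in its level. This gives a learning algorithm whose allocation is the gradient of a convex function, apart from errors at the two extreme levels.
\item The errors are polynomials in the unknown means, with tiny coefficients. A rare experiment, which tests one random monomial, turns the allocation into an exact gradient.
\item The resulting potential may be slightly nonconvex. A strongly truthful algorithm, run with probability $1/T$, makes it strongly convex.
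\end{itemize}

Several other ingredients are borrowed. The payment rule is that of \cite{BKS13,BKS15}. Linearizing a threshold by uniform noise is known as dithering \cite{Schuchman}. We use sequential tests in the manner of Wald \cite{Wald}, with a confidence radius as in \cite{ACF}, and interleave them as in Weber's proof of the Gittins index theorem \cite{Weber}. Testing a monomial by tossing coins is the simplest Bernoulli factory \cite{KO}. Dughmi, Hartline, Kleinberg and Niazadeh \cite{DHKN} used such factories to obtain exact incentive compatibility from samples. Their samples are simulations, whereas each of ours is an allocation that the bidders care about, and there are exactly $T$ of them.

\subsection{The Solution Concept}

We use the concept of \cite{BKS13}. Agents are risk neutral and bid once, before the first round. A mechanism is \emph{stochastically truthful} if, for all click probabilities and all bids of the others, an agent maximizes her expected utility by bidding her true values. The expectation is over the clicks and the coins of the mechanism. Thus an advertiser who knows every click probability cannot profit from the search engine's ignorance.

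As in \cite{BKS13}, a truthful agent never has negative utility and expected payments are nonnegative, but an agent occasionally receives a large rebate.

\subsection{Other Applications}

The proof makes no use of what a click is. It applies whenever each of $k$ actions produces a random, observable outcome, and agents have private values for outcomes. An advertiser may value views, clicks and purchases differently, or care about a rival's clicks. An action may also be a whole page of ads, with arbitrary dependence among the clicks on it. In that case $k$ is the number of pages.

\section{Strongly Truthful Bandit Algorithms}

In this section there are no agents. There are $k\ge2$ arms and $T\ge2$ rounds. In each round an algorithm pulls one arm. Arm $j$ gives reward $1$ with probability $w_j$ and reward $0$ otherwise, independently of the past. The algorithm knows $k$ and $T$, but not $w\in[0,1]^k$. Running times assume exact real computation and uniform random reals.

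Let $N_j(w)$ be the expected number of pulls of arm $j$. This is a polynomial in $w$, and $\sum_jN_j=T$. Put
\[
\Delta_j=\max_lw_l-w_j,\qquad \Delta=\min\{\Delta_j:\Delta_j>0\},\qquad \reg(w)=\sum_j\Delta_jN_j(w).
\]
In bounding regret we ignore the trivial case where all $\Delta_j$ vanish. We write $\one$ for the all-ones vector, $e_j$ for the unit vectors, $\bar h$ for the average of the coordinates of $h$, and $\cn{h}=\|h-\bar h\one\|_2$.

The next definition adapts that of \cite{FKKV}. Since the total number of pulls is fixed, there can be no curvature in the direction $\one$.

\begin{definition}
An algorithm is \emph{$m$-strongly truthful} if there is a polynomial $\Phi$, its \emph{potential}, such that for all $w\in[0,1]^k$ and $h\in\R^k$,
\[
N(w)=\nabla\Phi(w)\qquad\text{and}\qquad h^{\top}\nabla^2\Phi(w)\,h\ge m\cn{h}^2 .
\]
\end{definition}

For such an algorithm, Taylor's theorem gives
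\begin{equation}\label{eq:strong}
\Phi(y)-\Phi(x)-N(x)\cdot(y-x)\ge\frac m2\cn{y-x}^2\qquad\text{for all }x,y\in[0,1]^k.
\end{equation}

\begin{theorem}\label{thm:bandit}
There is a polynomial-time, $\frac1{4k}$-strongly truthful algorithm with
\begin{equation}\label{eq:regret}
\reg(w)=O\Bigl(\min\Bigl\{\sqrt{kT},\ \ \frac k\Delta+\sum_{j:\Delta_j>0}\frac{\ln T}{\Delta_j}\Bigr\}\Bigr),
\end{equation}
where the implied constant is absolute.
\end{theorem}

The algorithm is a mixture of three others, which we describe in turn.

\subsection{The Linear Algorithm}

\begin{definition}
Algorithm $\lin$ groups the rounds into pairs. In the first round of a pair it pulls a uniformly random arm. If the reward is $1$ it pulls that arm again, and otherwise it pulls a fresh uniformly random arm. If $T$ is odd, the last pull is uniform.
\end{definition}

\begin{lemma}\label{lem:lin}
Algorithm $\lin$ is $\lfloor T/2\rfloor/k$-strongly truthful.
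\end{lemma}
\begin{proof}
The second pull of a pair is arm $j$ with probability $(w_j+1-\bar w)/k$. Hence
\[
N^{\lin}(w)=\frac Tk\one+\frac{\lfloor T/2\rfloor}{k}(w-\bar w\one),
\]
which is the gradient of $\Phi^{\lin}(w)=T\bar w+\frac{\lfloor T/2\rfloor}{2k}\cn{w}^2$.
\end{proof}

If $T<10^5k$, then $\lin$ already proves Theorem \ref{thm:bandit}, because $\reg\le T\le\min\{317\sqrt{kT},\,10^5k/\Delta\}$. For the rest of this section we assume that $T\ge10^5k$, and we set
\[
\rho=\frac1{100},\qquad c=\sqrt{T/k},\qquad \beta(s)=\min\bigl\{c,\,4\sqrt{s\ln T}\bigr\}.
\]
The function $\beta$ is concave and nondecreasing on $[0,\infty)$.

\subsection{The Level Algorithm}

Imagine that the rewards $X_{j,1},\dots,X_{j,T}$ of the successive pulls of each arm $j$ are drawn in advance. The algorithm attaches to each an independent uniform number $U_{j,s}\in[0,1]$. A \emph{level} is a number $q\in[0,1-\rho]$. Pull $s$ of arm $j$ is a \emph{hit} at level $q$ if
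\[
U_{j,s}\le q+\rho X_{j,s},
\]
and a \emph{miss} otherwise. This is a linear mechanism in which the reward plays the role of the bid, and
\begin{equation}\label{eq:hit}
\Pr[\text{hit}]=q+\rho w_j .
\end{equation}

Let $W_{j,s}(q)$ be the number of hits minus the number of misses in the first $s$ pulls of arm $j$. The arm \emph{fails} at level $q$ at the first $s\ge1$ for which $W_{j,s}(q)\le-\beta(s)$. Let $\tau_j(q)$ be this $s$, or $T$ if there is no such $s<T$. As a function of $q$, $\tau_j$ is a nondecreasing, right-continuous step function. It can jump only at the points $U_{j,s}-\rho X_{j,s}$.

\begin{definition}
For $1\le s\le T$, the \emph{index} of pull $s$ of arm $j$ is
\[
I_{j,s}=\min\{q\in[0,1-\rho]:\tau_j(q)\ge s\},
\]
or $\infty$ if there is no such $q$. In each round, algorithm $\lev$ pulls the arm whose next pull has the smallest index, breaking ties in favor of the lowest-numbered arm.
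\end{definition}

The index $I_{j,s}$ can be computed in polynomial time from the first $s-1$ pulls of arm $j$. It is nondecreasing in $s$. Therefore $\lev$ makes exactly the first $T$ pulls in the lexicographic order of the triples $(I_{j,s},j,s)$.

We record two facts, valid at every level $q$:
\begin{align}
W_{j,s}(q)&\ge-\beta(s)-1\qquad\text{for }0\le s\le\tau_j(q),\label{eq:overshoot}\\
\textstyle\sum_j\tau_j(q)&\ge32\ln T.\label{eq:long}
\end{align}
The first holds because the arm had not failed one step earlier. For the second, failure at time $s$ requires $s\ge\beta(s)$, so $\tau_j(q)\ge\min\{c,16\ln T\}$. Moreover $k\ge2$, and $kc\ge\sqrt{2T}\ge32\ln T$ since $T\ge2\cdot10^5$.

\begin{lemma}\label{lem:regret}
Algorithm $\lev$ satisfies \eqref{eq:regret}.
\end{lemma}
\begin{proof}
Let $*$ be a best arm. For $x\in(0,1]$, put $q(x)=\frac12-\rho w_*+\frac12\rho x$, and let $B(x)$ be the event $\tau_*(q(x))<T$. These events shrink as $x$ grows. At level $q(x)$ the walk of arm $*$ has drift $\rho x$. By the gambler's ruin formula, it ever falls to $-c$ or below with probability at most $\bigl(\frac{1-\rho x}{1+\rho x}\bigr)^c\le e^{-2\rho cx}$. By Hoeffding's inequality, it is at most $-4\sqrt{s\ln T}$ at a given time $s$ with probability at most $T^{-8}$. So
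\[
\Pr[B(x)]\le e^{-2\rho cx}+T^{-7}.
\]

Consider an arm $j$ with $\Delta_j>0$. Outside $B(\Delta_j)$, arm $*$ alone has $T$ pulls of index at most $q(\Delta_j)$. No pull of larger index is then made, so arm $j$ is pulled at most $\tau_j(q(\Delta_j))$ times. Let $m_j=\E\,\tau_j(q(\Delta_j))$. Let $M$ be the largest $\Delta_j>0$ for which $B(\Delta_j)$ occurs, or $0$ if there is none. Then
\[
\reg(w)\le\sum_{j:\Delta_j>0}\Delta_jm_j+T\,\E M .
\]

At level $q(\Delta_j)$ the walk of arm $j$ has drift $-\rho\Delta_j$. Wald's identity, \eqref{eq:overshoot} and Jensen's inequality give
\[
\rho\Delta_jm_j\le\beta(m_j)+1\le\min\bigl\{c+1,\,5\sqrt{m_j\ln T}\bigr\},
\quad\text{so}\quad
\Delta_jm_j\le\min\Bigl\{\frac{c+1}\rho,\,\frac{25\ln T}{\rho^2\Delta_j}\Bigr\}.
\]
Since $k(c+1)\le2\sqrt{kT}$, the sum satisfies \eqref{eq:regret}.

Finally, $M>x$ implies $B(\max\{x,\Delta\})$. With $z=2\rho c\Delta$, we get
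\[
\E M\le T^{-7}+\int_0^\infty e^{-2\rho c\max\{x,\Delta\}}\,dx=T^{-7}+\frac{(1+z)e^{-z}}{2\rho c}.
\]
As $(1+z)e^{-z}\le\min\{1,1/z\}$, it follows that $T\,\E M\le1+\min\{50\sqrt{kT},\,2500k/\Delta\}$.
\end{proof}

\subsection{Almost a Gradient}

An error that we intend to cancel must be small, and we must also be able to sample from it. For a vector $\alpha$ of nonnegative integers, write $w^\alpha=\prod_jw_j^{\alpha_j}$ and $|\alpha|=\sum_j\alpha_j$.

\begin{definition}
A polynomial $f$ is \emph{$(R,\epsilon,d)$-light} if a randomized procedure, which does not depend on $w$ and runs in time polynomial in $T$, outputs a monomial $\xi w^\alpha$ such that
\[
\E[\xi w^\alpha]=f(w)\ \text{ identically},\qquad\text{and always}\quad|\xi|R^{|\alpha|}\le\epsilon,\quad|\alpha|\le d .
\]
\end{definition}

If $R\ge1$, such a polynomial satisfies
\begin{equation}\label{eq:sup}
|f|\le\epsilon\quad\text{and}\quad\textstyle\sum_l|\partial_lf|\le d\epsilon\qquad\text{on }[0,1]^k.
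\end{equation}
For a linear form $L$, let $|L|$ be the sum of the absolute values of its coefficients. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:rules}
Lightness obeys the following rules.
\begin{enumerate}
\item[(a)] A signed sum of polynomially many $(R,\epsilon_i,d)$-light polynomials is $(R,\sum_i\epsilon_i,d)$-light. If $f_\theta$ is $(R,\epsilon,d)$-light by a procedure that takes $\theta$ as input, then so is $\int_0^1f_\theta\,d\theta$.
\item[(b)] If $f$ is $(2,\epsilon,d)$-light, then $\partial_lf$ is $(2,d\epsilon/2,d-1)$-light.
\item[(c)] If $f$ is $(2,\epsilon,d)$-light and $|L_1|,\dots,|L_k|\le2$, then $f(L_1,\dots,L_k)$ is $(1,\epsilon,d)$-light.
\item[(d)] If $f$ is $(1,\epsilon,d)$-light, then $Lf$ is $(1,|L|\epsilon,d+1)$-light.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:rare}
Let coin $j$ show heads with probability $\rho w_j$ for every $j$, or with probability $\rho(1-w_j)$ for every $j$. A deterministic polynomial-time procedure makes at most $T-1$ adaptively chosen tosses, and then accepts or rejects. Suppose that every accepting run has at least $32\ln T$ tosses, of which at least a quarter are heads. Then the acceptance probability is $(2,T^{-9},T-1)$-light.
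\end{lemma}

We can now state the property for which $\lev$ was designed.

\begin{lemma}\label{lem:jacobian}
Let $J_{jl}=\partial_lN^{\lev}_j$. Then $J=S+K$ for matrices of polynomials $S$ and $K$ such that
\begin{itemize}
\item $S$ is symmetric, $S\one=0$, and $S(w)$ is positive semidefinite for $w\in[0,1]^k$;
\item every entry of $K$ is $(2,T^{-6},T-2)$-light.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $w\in[0,1]^k$. We divide the pulls of arm $j$ into three groups according to their index.

\medskip\noindent\emph{Index in $(0,1-\rho]$.}
Put $g(q_1,\dots,q_k)=\min\{T,\sum_l\tau_l(q_l)\}$. For $p\in[0,1]^k$, let $G(p)$ be the expectation of $\min\{T,\sum_l\tau_l\}$ when the pulls of each arm $l$ are independent hits with probability $p_l$. Then $G$ is a polynomial, and by \eqref{eq:hit},
\[
\E\,g(q_1,\dots,q_k)=G(q_1+\rho w_1,\dots,q_k+\rho w_k).
\]

The algorithm makes exactly $g(q\one)$ pulls of index at most $q$. Almost surely the points $U_{l,s}-\rho X_{l,s}$ are distinct. In that case the number $Y$ of pulls of arm $j$ in this group is the sum of the jumps of $q\mapsto g(q\one)$ at the jump points of $\tau_j$ in $(0,1-\rho]$. For $\eta=(1-\rho)/m$, let
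\[
Y_m=\sum_{i=0}^{m-1}\bigl[g(i\eta\one+\eta e_j)-g(i\eta\one)\bigr].
\]
Once $m$ is so large that each interval $(i\eta,(i+1)\eta]$ contains at most one of the points $U_{l,s}-\rho X_{l,s}$, we have $Y_m=Y$. Also $0\le Y_m\le T$, because the $i$th term lies between $0$ and $\tau_j((i+1)\eta)-\tau_j(i\eta)$. By bounded convergence,
\begin{align*}
\E Y&=\lim_{m\to\infty}\sum_{i=0}^{m-1}\bigl[G(i\eta\one+\rho w+\eta e_j)-G(i\eta\one+\rho w)\bigr]\\
&=\int_0^{1-\rho}(\partial_jG)(q\one+\rho w)\,dq .
\end{align*}

\medskip\noindent\emph{Index $0$.}
These pulls are made in the order of the arms. Let $\sigma_j=\sum_{l<j}\tau_l(0)$. Pull $t\le\tau_j(0)$ of arm $j$ is made if and only if $\sigma_j+t\le T$. So the expected size of this group is
\[
a(w_j)-\sum_{t=1}^T\Pr[F_{j,t}],\qquad F_{j,t}=\{\tau_j(0)\ge t,\ \sigma_j>T-t\},
\]
where $a(w_j)=\E\,\tau_j(0)$ is a polynomial in $w_j$ alone.

The following procedure decides $F_{j,t}$. Examine $t-1$ pulls of arm $j$ at level $0$, and reject if the arm fails. Then examine $T-t$ pulls in total of arms $1,\dots,j-1$, passing to the next arm whenever the current one fails. Reject if all $j-1$ arms have failed, and accept otherwise. (For $j=1$ it always rejects.)

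An accepting run examines exactly $T-1$ pulls. By \eqref{eq:overshoot}, its misses outnumber its hits by at most $k(c+1)\le(T-1)/2$, so at least a quarter of its pulls are hits. A hit of arm $l$ at level $0$ has probability $\rho w_l$. Thus Lemma \ref{lem:rare} applies to $\Pr[F_{j,t}]$, with hits as heads.

\medskip\noindent\emph{Index $\infty$.}
All these pulls go to arm $1$. Their number is $\max\{0,T-\sum_l\tau_l(1-\rho)\}$, whose expectation is
\[
\sum_{t=1}^{T-1}\Pr[F'_t],\qquad F'_t=\Bigl\{\sum_l\tau_l(1-\rho)\le t\Bigr\}.
\]
To decide $F'_t$, examine each arm in turn at level $1-\rho$ until it fails, and accept if all arms fail within $t$ pulls in total. An accepting run has more misses than hits, and has length at least $32\ln T$ by \eqref{eq:long}. A miss of arm $l$ at this level has probability $\rho(1-w_l)$. Thus Lemma \ref{lem:rare} applies to $\Pr[F'_t]$, with misses as heads.

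\medskip
Adding the three groups gives
\[
N^{\lev}_j(w)=a(w_j)+\int_0^{1-\rho}(\partial_jG)(q\one+\rho w)\,dq+r_j(w),
\]
where $r_j$ is $(2,2T^{-8},T-1)$-light by Lemma \ref{lem:rules}(a). Both sides are polynomials, so this holds for all $w\in\R^k$. For $j\ne l$ define
\[
S_{jl}=\rho\int_0^{1-\rho}(\partial_l\partial_jG)(q\one+\rho w)\,dq,\qquad K_{jl}=\partial_lr_j,
\]
and choose the diagonals so that all columns of $S$ and $K$ sum to zero. The columns of $J$ also sum to zero, since $\sum_jN_j^{\lev}=T$. Hence $J=S+K$. By Lemma \ref{lem:rules}(b), the off-diagonal entries of $K$ are $(2,T^{-7},T-2)$-light. As $k\le T$, all entries are $(2,T^{-6},T-2)$-light.

The matrix $S$ is symmetric, so its rows sum to zero too, and
\[
h^{\top}Sh=-\sum_{j<l}S_{jl}(h_j-h_l)^2 .
\]
It remains to check that $\partial_l\partial_jG\le0$ on $[0,1]^k$ for $j\neq l$. Generate the hits in the definition of $G$ by comparing fixed uniform numbers with the $p_l$. Then $\tau_l$ is a nondecreasing function of $p_l$ alone. Since $x\mapsto\min\{T,x\}$ is concave, raising $p_l$ can only reduce the increase in $\min\{T,\sum_i\tau_i\}$ obtained by raising $p_j$. Taking expectations proves the claim.
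\end{proof}

\subsection{Exactly a Gradient}

We next find a true gradient near $N^{\lev}$, by integrating along rays as in the Poincar\'e lemma.

\begin{lemma}\label{lem:potential}
There is a polynomial $\Psi$ such that $C=\nabla\Psi-N^{\lev}$ satisfies $\sum_lC_l=0$, each of $C_2,\dots,C_k$ is $(1,T^{-5},T-1)$-light, and
\[
h^{\top}\nabla^2\Psi(w)\,h\ge-T^{-3}\cn{h}^2\qquad\text{for all }w\in[0,1]^k,\ h\in\R^k .
\]
\end{lemma}
\begin{proof}
Write $N=N^{\lev}$, regarded as a polynomial map on $\R^k$. Put $y=w-w_1\one$ and
\[
\Psi(w)=Tw_1+\int_0^1y\cdot N(\theta y)\,d\theta .
\]
Adding a multiple of $\one$ to $w$ does not change $y$. Hence $\sum_l\partial_l\Psi=T$, which gives $\sum_lC_l=0$ and $\nabla^2\Psi\,\one=0$. For $l\ne1$,
\begin{align*}
\partial_l\Psi(w)&=\int_0^1\Bigl[N_l(\theta y)+\theta\sum_jy_jJ_{jl}(\theta y)\Bigr]d\theta,\\
N_l(y)&=\int_0^1\Bigl[N_l(\theta y)+\theta\sum_jy_jJ_{lj}(\theta y)\Bigr]d\theta,\\
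N_l(w)-N_l(y)&=w_1\int_0^1\sum_jJ_{lj}(w-\theta w_1\one)\,d\theta .
\end{align*}
The second line integrates the derivative of $\theta N_l(\theta y)$. Subtract the last two lines from the first. Since $S$ is symmetric and $S\one=0$, it drops out, leaving
\[
C_l(w)=\sum_j\int_0^1\Bigl[\theta y_j\,(K_{jl}-K_{lj})(\theta y)-w_1K_{lj}(w-\theta w_1\one)\Bigr]d\theta .
\]
Each coordinate of $\theta y$ and of $w-\theta w_1\one$ is a linear form $L$ in $w$ with $|L|\le2$. By Lemma \ref{lem:rules}, each integrand is $(1,5T^{-6},T-1)$-light. Since $5k\le T$, $C_l$ is $(1,T^{-5},T-1)$-light.

Now $\nabla^2\Psi=S+K+DC$, where $DC$ is the Jacobian of $C$. By \eqref{eq:sup} and $C_1=-\sum_{l\ne1}C_l$, the absolute values of the entries of $K+DC$ on $[0,1]^k$ sum to at most
\[
k^2T^{-6}+2kT\cdot T^{-5}\le T^{-3}.
\]
As $S$ is positive semidefinite there, $h^{\top}\nabla^2\Psi\,h\ge-T^{-3}\|h\|_2^2$. Replacing $h$ by $h-\bar h\one$ does not change the left side, and completes the proof.
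\end{proof}

We cannot evaluate $C(w)$, because we do not know $w$. We can nevertheless add it to the allocation.

\begin{lemma}\label{lem:cor}
There is a polynomial-time algorithm $\cor$ with $N^{\cor}(w)=\kappa+(T-2)\,C(w)$, where the vector $\kappa$ does not depend on $w$.
\end{lemma}
\begin{proof}
Choose $l$ uniformly from $\{2,\dots,k\}$, and draw a monomial $\xi w^\alpha$ from the procedure for $C_l$. With probability $(k-1)(T-2)|\xi|$, which is at most $1$, perform the following experiment.
\begin{itemize}
\item Pull each arm $j$ exactly $\alpha_j$ times, whatever rewards appear. Declare success if all these rewards are $1$. This has probability $w^\alpha$.
\item If $\xi>0$, pull arm $l$ once on success, and arm $1$ once otherwise. If $\xi<0$, do the opposite.
\end{itemize}
The experiment takes $|\alpha|+1\le T$ rounds. Pull arm $1$ in all rounds not used by an experiment.

Given $l,\xi,\alpha$, and given that the experiment is performed, the expected vector of pulls is $\mathrm{sign}(\xi)\,w^\alpha(e_l-e_1)$ plus a vector independent of $w$. Averaging,
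\[
N^{\cor}(w)=\kappa+(T-2)\sum_{l\ne1}C_l(w)(e_l-e_1)=\kappa+(T-2)\,C(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bandit}]
Before the first round, choose one algorithm and run it for all $T$ rounds:
\begin{itemize}
\item $\lev$, with probability $1-2/T$;
\item $\cor$, with probability $1/T$;
\item $\lin$, with probability $1/T$.
\end{itemize}
The last two add at most $2$ to the regret, so \eqref{eq:regret} follows from Lemma \ref{lem:regret}. By Lemma \ref{lem:cor},
\[
N=\Bigl(1-\frac2T\Bigr)\bigl(N^{\lev}+C\bigr)+\frac{\kappa+N^{\lin}}T=\nabla\Phi,
\qquad
\Phi(w)=\Bigl(1-\frac2T\Bigr)\Psi(w)+\frac{\kappa\cdot w+\Phi^{\lin}(w)}T .
\]
By Lemmas \ref{lem:lin} and \ref{lem:potential}, on $[0,1]^k$ we have
\[
h^{\top}\nabla^2\Phi\,h\ge\Bigl(\frac{\lfloor T/2\rfloor}{kT}-T^{-3}\Bigr)\cn{h}^2\ge\frac1{4k}\cn{h}^2.\qedhere
\]
\end{proof}

\noindent{\em Remark:} The vector $N(w)$ maximizes $x\cdot w-\Phi^*(x)$, where $\Phi^*$ is the convex conjugate of $\Phi$ restricted to $[0,1]^k$. Because of the term $\Phi^*$, the negative result of \cite{BKS13} on maximal-in-distributional-range rules does not apply.

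\section{Multi-Parameter Bandit Auctions}

We now bring in the agents. The setting consists of:
\begin{itemize}
\item $k\ge2$ actions, $T\ge2$ rounds, and a finite set $O$ of outcomes. In round $t$ the mechanism takes an action $j$ and observes an outcome $o_t$. It is drawn, independently of the past, from a distribution $D_j$ that the mechanism does not know.
\item $n$ agents. Agent $i$ has a private valuation $v_i:O\to[0,1]$ from a known set of types, and submits a bid $b_i$ from the same set. Her utility is $\sum_tv_i(o_t)$ minus her payment.
\end{itemize}
We choose the unit of money so that $\sum_iv_i(o)\le1$ for all profiles of types and all outcomes. For $f:O\to\R$, let $w(f)\in\R^k$ have coordinates $w_j(f)=\E_{o\sim D_j}f(o)$. Action $j$ has expected welfare $w_j$, where $w=w(\sum_iv_i)$, and the gaps $\Delta_j$ refer to this vector. The regret of a mechanism is $T\max_jw_j$ minus its expected welfare under truthful bidding.

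The auction of \cite{BKS13} is a special case. The actions are the ads, and an outcome records which ad, if any, was clicked. A click on an ad has a private value in $[0,1]$ to its owner, and all other values are zero.

Let $\delta=1/(nT)$. The \emph{bandit VCG} mechanism, $\bvcg$, is as follows. Its first and last steps are the transformation of \cite{BKS13,BKS15}.
\begin{itemize}
\item Collect the bids. Independently for each agent $i$, set $\lambda_i=1$ with probability $1-\delta$. Otherwise draw $\lambda_i$ from the density $(1-\delta)\theta^{-\delta}$ on $(0,1)$.
\item Choose the actions by the algorithm of Theorem \ref{thm:bandit}. On observing $o_t$, give it reward $1$ with probability $\sum_i\lambda_ib_i(o_t)$, and reward $0$ otherwise.
\item Charge agent $i$ her reported value $V_i=\sum_tb_i(o_t)$. If $\lambda_i<1$, give her a rebate of $V_i/\delta$.
\end{itemize}
Write $u_{v_i}(b_i,b_{-i})$ for the expected utility of agent $i$.

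\begin{theorem}\label{thm:main}
Mechanism $\bvcg$ runs in polynomial time. For all distributions $D_1,\dots,D_k$, the following hold.
\begin{enumerate}
\item It is stochastically truthful. In fact, for all $i$, $v_i$, $b_i$ and $b_{-i}$,
\[
u_{v_i}(v_i,b_{-i})-u_{v_i}(b_i,b_{-i})\ge\frac1{16k}\cn{w(v_i)-w(b_i)}^2 .
\]
\item A truthful agent has nonnegative utility in every realization, and every agent's expected payment is nonnegative.
\item Its regret satisfies \eqref{eq:regret}. In particular, it is $O(\sqrt{kT})$.
\end{enumerate}
\end{theorem}

For the proof, fix an agent $i$ and the other bids, and condition on the other agents' multipliers. We write:
\begin{itemize}
\item $\lambda=\lambda_i$, $x=w(b_i)$ and $y=w(v_i)$;
\item $z=\sum_{i'\ne i}\lambda_{i'}w(b_{i'})$ for the contribution of the others;
\item $u(x)=\E_\lambda\bigl[(\Phi(z+\lambda x)-\Phi(z))/\lambda\bigr]$, where $\Phi$ is the potential from Theorem \ref{thm:bandit}.
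\end{itemize}
By our normalization, $z+\lambda x$ and $z+\lambda y$ lie in $[0,1]^k$.

\begin{proof}
Given $\lambda$, the algorithm faces arms with means $z+\lambda x$. Each action is chosen before its outcome is drawn. So for every $f:O\to\R$,
\[
\E\Bigl[\sum_tf(o_t)\Bigm|\lambda\Bigr]=w(f)\cdot N(z+\lambda x).
\]
Put $\phi(\theta)=x\cdot N(z+\theta x)$. The expected rebate is then $(1-\delta)\int_0^1\theta^{-\delta}\phi(\theta)\,d\theta$. On the other hand, $\Phi(z+\lambda x)-\Phi(z)=\int_0^\lambda\phi(\theta)\,d\theta$, and for $0<\theta<1$,
\[
\E\bigl[\lambda^{-1}1_{\{\lambda>\theta\}}\bigr]=(1-\delta)+\delta(1-\delta)\int_\theta^1t^{-1-\delta}\,dt=(1-\delta)\theta^{-\delta}.
\]
Exchanging the order of integration shows that the expected rebate is exactly $u(x)$. The agent's expected utility is therefore
\[
(y-x)\cdot\E_\lambda N(z+\lambda x)+u(x),
\]
which equals $u(y)$ when she is truthful.

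Apply \eqref{eq:strong} to the points $z+\lambda x$ and $z+\lambda y$, divide by $\lambda$, and take expectations. This gives
\[
u(y)-u(x)-(y-x)\cdot\E_\lambda N(z+\lambda x)\ge\frac{\E\lambda}{8k}\cn{y-x}^2 .
\]
Since $\E\lambda\ge1-\delta\ge\frac12$, averaging over the other multipliers proves the first claim.

The realized utility of a truthful agent is her rebate, which is nonnegative. The expected payment is $x\cdot\E_\lambda N(z+\lambda x)-u(x)$, which is nonnegative by the last inequality with $y=0$. This proves the second claim.

Finally, with probability at least $1-n\delta=1-1/T$, all multipliers equal $1$. Under truthful bidding the algorithm then faces the means $w$. So the regret is at most $\reg(w)+1$.
\end{proof}

We close with two consequences.

\begin{corollary}
For $T\ge k\ge2$, the optimal worst-case regret of a stochastically truthful pay-per-click auction is $\Theta(\sqrt{kT})$, however the $k$ ads are divided among the advertisers.
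\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{thm:main}. When every click is worth $1$, a mechanism is an algorithm for $k$ arms with rewards in $\{0,1\}$. Every such algorithm has regret $\Omega(\sqrt{kT})$ for some vector of means \cite{ACFS}.
\end{proof}

If the distributions were known, VCG would give agent $i$ the expected utility $T(\max_jw_j-\max_jw^{-i}_j)$, where $w^{-i}=w-w(v_i)$.

\begin{corollary}\label{cor:vcg}
Under truthful bidding, each agent's expected utility in $\bvcg$ differs from this quantity by $O(\sqrt{kT}\log T)$.
\end{corollary}
\begin{proof}
For $x\in[0,1]^k$ and $\theta\in(0,1]$, the number $T\max_jx_j-x\cdot N(\theta x)$ lies in $[0,T]$ and equals $\reg(\theta x)/\theta$. Integrating separately over $\theta\le1/T$ and $\theta>1/T$ gives
\[
\bigl|\Phi(x)-\Phi(0)-T\max_jx_j\bigr|=O(\sqrt{kT}\log T).
\]
The utility of agent $i$ is the expectation of $(\Phi(z+\lambda y)-\Phi(z))/\lambda$. This variable lies in $[0,T]$, and equals $\Phi(w)-\Phi(w^{-i})$ with probability at least $1-1/T$. Now apply the displayed bound to $w$ and to $w^{-i}$.
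\end{proof}

\section{Discussion}

An advertiser with many ads turns out to cost the search engine no more, up to a constant factor, than many honest advertisers with one ad each. Our constant is large. Does truthfulness force any loss in the leading constant? Can the term $k/\Delta$ be removed from \eqref{eq:regret}?

Our bound depends on the number of actions, which for a page of ads is exponential in the number of slots. If expected welfare is linear in $d$ unknown parameters, is there an exactly truthful mechanism with regret $\mathrm{poly}(d)\sqrt T$? Lemma \ref{lem:jacobian} relies on each arm being tested separately, so it would need a replacement.

Finally, we have kept the assumptions of \cite{BKS13}: the horizon is known, bids are submitted once, and agents are indifferent to the variance of their payments. Which of these can be dropped when types are multi-dimensional? What can be done for an advertiser who changes her mind about sandals halfway through the summer?

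\appendix
\section{Light Polynomials}

\subsection{The Rules}

\begin{proof}[Proof of Lemma \ref{lem:rules}]
For (a), choose summand $i$ with probability proportional to $\epsilon_i$ and run its procedure. Divide the output by that probability and attach the sign of the summand. For the integral, choose $\theta$ uniformly and run the procedure for $f_\theta$.

For (b), differentiate the sampled monomial. If $\alpha_l=0$, output the constant $0$. Otherwise the result is $\alpha_l\xi w^{\alpha-e_l}$, and $\alpha_l|\xi|2^{|\alpha|-1}\le d\epsilon/2$.

For (c) and (d), a nonzero form $L=\sum_j\gamma_jw_j$ is the expectation of the monomial $|L|\,\mathrm{sign}(\gamma_j)\,w_j$, where $j$ is drawn with probability $|\gamma_j|/|L|$. The zero form is represented by $0$. For (c), draw $\xi w^\alpha$ for $f$, and replace each of the $|\alpha|$ linear factors of $\xi\prod_jL_j^{\alpha_j}$ by an independent monomial of this kind. The product has the right expectation, and its coefficient has absolute value at most $|\xi|2^{|\alpha|}\le\epsilon$. For (d), multiply the monomial drawn for $f$ by an independent one drawn for $L$.
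\end{proof}

\subsection{Rare Events}

\begin{proof}[Proof of Lemma \ref{lem:rare}]
Write the probabilities of the two sides of coin $j$ as sums of terms $\gamma w_j^{\nu}$, with $\nu\in\{0,1\}$. In the first case, heads has the term $\rho w_j$, and tails has the terms $1$ and $-\rho w_j$. In the second, heads has the terms $\rho$ and $-\rho w_j$, and tails has the terms $1-\rho$ and $\rho w_j$.

Give a term the mass $|\gamma|2^{\nu}$ if it belongs to tails, and $16|\gamma|2^{\nu}$ if it belongs to heads. The total mass $Z$ is $1+34\rho$ in the first case and $1+49\rho$ in the second. So $Z\le3/2$.

Now simulate the procedure. Whenever it asks for a toss of coin $j$, choose one of that coin's terms with probability equal to its mass divided by $Z$, and report the side to which the term belongs. If the procedure rejects, output $0$. If it accepts, output the product $\xi w^\alpha$ of the chosen terms, each divided by the probability with which it was chosen. This has degree at most $T-1$.

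The expected output is the sum, over all accepting runs and all choices of terms consistent with them, of the product of the terms. By distributivity this is the acceptance probability. On an accepting run with $m$ tosses and $H\ge m/4$ heads,
\[
|\xi|\,2^{|\alpha|}=Z^m16^{-H}\le(3/4)^m\le(3/4)^{32\ln T}\le T^{-9}.\qedhere
\]
\end{proof}

\end{document}
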